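\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Planting One Collision Shows That Birthday Estimators Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sk\'orski recently determined the sample complexity of integer-order R\'enyi entropy up to absolute constants, as a function of alphabet size, order, accuracy and confidence, and showed that counting collisions attains it. We give a short proof of this theorem from first principles.

The upper bound comes from one observation: overwriting $d$ samples with a common symbol raises the $d$-th root of the number of $d$-way collisions by at most $4$. By size biasing, this yields a one-step recursion for both tails, centered at the quantity to be estimated. The recursion replaces the self-bounding inequalities, the smoothing and the moment comparison of the original proof. For the lower bound we mix a plateau distribution with a point mass, so that a single variance estimate covers every regime.
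\end{abstract}

\section{Introduction}

\subsection{Background}

The R\'enyi entropy $H_d$ of integer order $d\ge2$ measures, on a logarithmic scale, how rarely $d$ independent draws from a distribution agree. The \emph{birthday estimator} replaces this probability by the fraction of $d$-subsets of the sample that agree. Sk\'orski~\cite{Sko26} proved that, once very large orders are capped, no estimator improves on its worst-case sample size by more than an absolute constant factor.

The main work in that proof is to show that the collision count $\widehat C_d$ concentrates. The count is smoothed to $(\widehat C_d+4^d)^{1/d}$, and the effect of deleting one sample is bounded in several ways. A theorem on self-bounding functions~\cite{BLM09}, which rests on the entropy method, then gives concentration around the mean of the smoothed root. Finally, a sub-gamma moment bound moves the center to $(\E\widehat C_d)^{1/d}$, where it is needed. This suggests a question:
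\begin{quote}
\emph{Can the optimality of the birthday estimator be read off directly from the fact that it counts collisions?}
\end{quote}

\subsection{Contributions}

We show that it can, and reprove the main theorem of~\cite{Sko26} in full. The proof invokes no concentration inequality. Its analytic tools are the triangle inequality in $\ell_d$, concavity of the geometric mean, and Cauchy--Schwarz. Below, $k$ is the alphabet size, $\eps$ the additive error, $\delta$ the probability of failure, and $K=k^{1-1/d}$.

\paragraph{A recursion for the tails.}
Let $F=\widehat C_d^{\,1/d}$ and $m=(\E\widehat C_d)^{1/d}$. Planting one collision in the sample tilts the law of $F$ by the factor $(F/m)^d$, yet raises $F$ by at most $4$. These two facts give, for all $u\ge0$,
\[
\boxed{\ \Pr\big(|F-m|>u+4\big)\ \le\ \Big(1+\frac um\Big)^{-d}\,\Pr\big(|F-m|>u\big)\ }
\]
(Theorem~\ref{thm:recursion}). Iterating this inequality proves the upper bound.

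\paragraph{A spike obtained by mixing.}
Our hard instances are mixtures of a plateau distribution with a small point mass. Their likelihood ratios are negatively correlated, so the cross terms in the second moment can be dropped. The cost of locating the spike and the cost of high confidence then come from the same inequality (Theorem~\ref{thm:lower}).

\paragraph{The minimax rate.}
The two arguments show that the optimal sample size is, up to absolute constants,
\[
\boxed{\ R=\frac K{\eps^2}\Big(\min\{d\eps,\log K\}+\log\frac1\delta\Big)\ }
\]
(Theorem~\ref{thm:main}). As by-products, the constants are explicit, the range $\eps\le1/64$ of~\cite{Sko26} widens to $\eps\le1/16$, and the concentration inequality of that paper follows with smaller constants (Corollary~\ref{cor:bernstein}).

\subsection{Related Work}

\paragraph{Estimating R\'enyi entropy.}
The rate $k^{1-1/d}$ for a fixed integer order is due to Acharya, Orlitsky, Suresh and Tyagi~\cite{AOST17}, and its distribution-dependent form to Obremski and Sk\'orski~\cite{OS17}. Adibi and Krysta~\cite{AK26a,AK26b} treated growing orders at fixed accuracy. The joint rate $R$ is Sk\'orski's~\cite{Sko26}, and we know of no other proof of it. From his paper we keep the choice of the root scale, the cap on the order, and the plateau used as the null distribution.

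\paragraph{Size-biased couplings.}
Ghosh and Goldstein~\cite{GG11} showed that a variable concentrates if it can be coupled within a bounded distance of its size-biased version. Arratia and Baxendale~\cite[Section~2]{AB15} sharpened this by iterating a one-step tail inequality, and our recursion is an adaptation of theirs. Size-biasing a sum of indicators by conditioning on one of them is also standard~\cite{GR96}. The method has been applied to occupancy counts~\cite{BGI18} and to the number of balls that land in an already occupied bin~\cite{AGK16}.

The bounded-coupling theorems do not directly give what we need, because planting a collision on a frequent symbol can add a very large number of further collisions. The step added here is to measure the increment on the root scale, where it is at most $4$ for every $n$, $d$ and $p$. The tilt then becomes a $d$-th power, which is the source of the exponent $d$ in the recursion.

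\paragraph{Hidden-spike lower bounds.}
A spike at a random location appears in~\cite{AK26a}. In~\cite{Sko26} the spike sits on a plateau and takes its mass from the symbols outside the plateau. This makes the likelihood ratios positively correlated, and the search and confidence costs are extracted separately. For min-entropy, Wang~\cite{Wang26} gave a short second-moment proof in which the null is uniform and the spike takes its mass evenly from all other symbols. Our lower bound combines Wang's perturbation and calculation with Sk\'orski's plateau. It is a streamlining of those arguments; the main simplification of this paper is in the upper bound.

\section{Preliminaries}

\subsection{Power sums and entropies}
All logarithms are natural. For a distribution $p$ on $[k]=\{1,\dots,k\}$ and an integer $d\ge2$, let
\[
P_d=\sum_xp_x^d=\|p\|_d^d,\qquad
H_d(p)=\frac d{d-1}\log\frac1{\|p\|_d},\qquad
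H_\infty(p)=\log\frac1{p_{\max}}\le\log k .
\]
H\"older's inequality gives $1\le\|p\|_d^{-1}\le K=k^{1-1/d}$.

\subsection{The estimator and its root}
Draw $X_1,\dots,X_n$ independently from $p$, where $n\ge d$, and let $N_x$ be the number of occurrences of $x$. A \emph{collision} is a set of $d$ positions that carry the same symbol. The number of collisions and the birthday estimator are
\[
\widehat C_d=\sum_x\binom{N_x}d,\qquad
\widehat H_d=\frac1{d-1}\log\frac{\binom nd}{\widehat C_d},
\]
where $\widehat H_d=+\infty$ if there is no collision. Throughout, $F=\widehat C_d^{\,1/d}$ and $m^d=\E\widehat C_d=\binom ndP_d$. From these definitions and $\binom nd\ge(n/d)^d$,
\begin{equation}\label{eq:root}
\widehat H_d-H_d(p)=\frac d{d-1}\log\frac mF,
\qquad m\ge\frac nd\,\|p\|_d .
\end{equation}

\subsection{Sample complexity}
An estimator, possibly randomized, is \emph{$(\eps,\delta)$-accurate} if for every $p$ on $[k]$ it is within $\eps$ of $H_d(p)$ with probability at least $1-\delta$. We denote by $n^*(k,d,\eps,\delta)$ the smallest sample size at which such an estimator exists.

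\section{Results}

The first statement contains Theorem~1 of~\cite{Sko26}. The others are its ingredients and one by-product.

\begin{theorem}[Minimax rate]\label{thm:main}
Let $k\ge16$ and $d\ge2$ be integers, $0<\eps\le1/16$ and $0<\delta\le1/8$. With
\[
R=\frac K{\eps^2}\Big(\min\{d\eps,\log K\}+\log\frac1\delta\Big),
\]
we have
\[
R/1200\ \le\ n^*(k,d,\eps,\delta)\ \le\ \lceil2048R\rceil .
\]
Moreover, the birthday estimator of order $d'=\min\{d,\lceil1+2\log k/\eps\rceil\}$ is $(\eps,\delta)$-accurate for every $n\ge2048R$.
\end{theorem}

The upper bound is derived from the following inequality.

\begin{theorem}[Tail recursion]\label{thm:recursion}
For any distribution $p$ and integers $n\ge d\ge2$, the tail $T(u)=\Pr(|F-m|>u)$ satisfies
\[
T(u+4)\le(1+u/m)^{-d}\,T(u)\qquad\text{for all }u\ge0 .
\]
\end{theorem}

\begin{theorem}[Accuracy of the birthday estimator]\label{thm:estimator}
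Let $p$ be any distribution, $d\ge2$ an integer, $0<\eps\le1$ and $0<\delta<1$. If
\[
n\ge\frac1{\|p\|_d}\Big(\frac{32d}\eps+\frac{512\log(1/\delta)}{\eps^2}\Big),
\]
then $|\widehat H_d-H_d(p)|\le\eps$ with probability at least $1-\delta$.
\end{theorem}

\paragraph{Where the two terms come from.}
The allowed deviation of $F$ is of order $\eps m$. It has room for about $\eps m$ steps of the recursion, each of which gains a factor $e^{-\Omega(d\eps)}$. Having room for one step costs about $\|p\|_d^{-1}d/\eps$ samples, and about $1+\log(1/\delta)/(d\eps)$ steps are needed. The product of these two quantities is the bound in Theorem~\ref{thm:estimator}.

\medskip
The next consequence is not used for Theorem~\ref{thm:main}. It implies~\cite[Theorem~2]{Sko26}, where the radius is $4+2e+\sqrt{8e(m+4)t/d}+2et/d$ and the probability is $2e^{-t}$.

\begin{corollary}[Bernstein form]\label{cor:bernstein}
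In the setting of Theorem~\ref{thm:recursion}, for all $t>0$,
\[
\Pr\Big(|F-m|>4+\sqrt{\frac{8mt}d}+\frac{4t}d\Big)\le e^{-t}.
\]
\end{corollary}

The last statement is the converse.

\begin{theorem}[Lower bound]\label{thm:lower}
If $K\ge4$, $0<\eps\le1/16$ and $0<\delta\le1/8$, then every $(\eps,\delta)$-accurate estimator uses $n\ge R/1200$ samples.
\end{theorem}

\section{Proofs}

\subsection{Upper Bound: Planting a Collision}

\paragraph{The coupling.}
Independently of the sample, draw a symbol $Y$ with $\Pr(Y=x)=p_x^d/P_d$, and overwrite the first $d$ observations by $Y$:
\[
X^*=(Y,\dots,Y,X_{d+1},\dots,X_n).
\]
Let $F^*$ be the $d$-th root of the number of collisions in $X^*$.

\begin{lemma}[Planting]\label{lem:plant}
We have $F^*\le F+4$, and for every interval $I$,
\begin{equation}\label{eq:tilt}
\E\big[F^d\,\one\{F\in I\}\big]=m^d\Pr(F^*\in I).
\end{equation}
\end{lemma}

\begin{proof}
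Let $g(N)=\binom Nd^{1/d}$, so that $F$ is the $\ell_d$ norm of the vector $(g(N_x))_x$. The function $g$ is nondecreasing and vanishes for $N\le d-1$. For $N\ge d-1$ it is a constant times the geometric mean of $N,N-1,\dots,N-d+1$, and hence concave. So the increment $g(N+d)-g(N)$ is largest at $N=d-1$:
\[
g(N+d)-g(N)\le\binom{2d-1}d^{1/d}\le4 .
\]
Overwriting raises the count of $Y$ by at most $d$ and raises no other count. Thus one coordinate of the vector grows by at most $4$, and the others do not grow. The triangle inequality gives $F^*\le F+4$.

For~\eqref{eq:tilt}, note that $X^*$ has the law of the sample conditioned on $X_1=\dots=X_d$, an event of probability $P_d$. Write $F^d$ as the sum of the $\binom nd$ collision indicators. Since $F$ is a symmetric function of the sample, all of them contribute equally, and
\[
\E\big[F^d\,\one\{F\in I\}\big]
=\binom nd\Pr(X_1=\dots=X_d,\ F\in I)
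=\binom ndP_d\Pr(F^*\in I).\qedhere
\]
\end{proof}

\paragraph{One step.}
\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Lemma~\ref{lem:plant} gives, for the upper tail,
\[
\Pr(F>m+u+4)\le\Big(\frac m{m+u}\Big)^d\Pr(F^*>m+u+4)\le\Big(\frac m{m+u}\Big)^d\Pr(F>m+u),
\]
and for the lower tail,
\[
\Pr(F<m-u-4)\le\Pr(F^*<m-u)\le\Big(\frac{\max\{m-u,0\}}m\Big)^d\Pr(F<m-u).
\]
Add the two bounds, using $1-u/m\le(1+u/m)^{-1}$.
\end{proof}

\paragraph{Iteration.}
\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
Put $\alpha=\eps/8$ and $s=\lceil2\log(1/\delta)/(d\alpha)\rceil$. By~\eqref{eq:root} and the assumption on $n$,
\[
\alpha m\ge4+\frac{8\log(1/\delta)}{d\alpha}\ge4s .
\]
Take $s$ steps of the recursion, starting at $u=\alpha m$. Each gains at least a factor $(1+\alpha)^{-d}$, so
\[
T(2\alpha m)\le T(\alpha m+4s)\le(1+\alpha)^{-ds}\le e^{-ds\alpha/2}\le\delta .
\]
With probability at least $1-\delta$ we therefore have $|F/m-1|\le\eps/4$, and hence $|\log(F/m)|\le\eps/2$. Since $d/(d-1)\le2$, the claim follows from~\eqref{eq:root}.
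\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bernstein}]
Let $x=\sqrt{8mt/d}+4t/d$. Apply the recursion at all the nonnegative points $u=x,x-4,x-8,\dots$. These points sum to at least $\frac14\int_0^xy\,dy=x^2/8$, and each satisfies $\log(1+u/m)\ge2u/(2m+u)\ge2u/(2m+x)$. Hence
\[
T(x+4)\le\exp\Big(-\frac{dx^2}{4(2m+x)}\Big)\le e^{-t},
\]
where the last step uses $x(x-4t/d)\ge8mt/d$.
\end{proof}

\subsection{Lower Bound: Mixing in a Point Mass}

This subsection proves Theorem~\ref{thm:lower}.

\paragraph{The family.}
Set
\[
\lambda=1+8\eps\le\tfrac32,\qquad
\eta=\lambda^2-1\le20\eps,\qquad
r=\big\lfloor\min\{\lambda^d,K\}\big\rfloor ,
\]
so that $1\le r\le K<k$. Let $p_0$ give mass $1/K$ to each of the symbols $1,\dots,r$, and divide the rest equally among the other $k-r$ symbols. Each of those gets at most $1/k$, because $1-r/K\le1-r/k$. As $k\cdot k^{-d}=K^{-d}$,
\begin{equation}\label{eq:null}
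\|p_0\|_d^d\le(r+1)K^{-d}\le(\lambda^d+1)K^{-d}.
\end{equation}
For $j\in[r]$, let $\mathbf e_j$ be the point mass at $j$, and define
\[
p_j=\frac{p_0+(\eta/K)\,\mathbf e_j}{1+\eta/K}=(1-h)p_0+h\,\mathbf e_j,
\qquad h=\frac\eta{K+\eta}.
\]

\paragraph{The entropy gap.}
Adding $(\eta/K)\mathbf e_j$ to $p_0$ changes one entry from $1/K$ to $\lambda^2/K$. By~\eqref{eq:null}, this multiplies the $d$-th power of the norm by at least
\[
1+\frac{\lambda^{2d}-1}{\lambda^d+1}=\lambda^d .
\]
The normalizing constant is $1+\eta/K\le1+5\eps$. Therefore
\[
\frac{\|p_0\|_d}{\|p_j\|_d}\le\frac{1+5\eps}\lambda=1-\frac{3\eps}\lambda\le1-2\eps<e^{-2\eps},
\]
which gives $H_d(p_0)-H_d(p_j)>2\eps$ for every $j\in[r]$.

\paragraph{The variance of the likelihood ratio.}
Let $\Pr_0$ and $\E_0$ refer to sampling from $p_0$, and let $Q=\frac1r\sum_{j=1}^rp_j^{\otimes n}$. The density of $p_j$ with respect to $p_0$ is $\ell_j(x)=1+h\,(K\one\{x=j\}-1)$. Hence
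\[
\E_0[\ell_i\ell_j]=1+h^2\big(K\one\{i=j\}-1\big).
\]
This lies in $[0,1]$ for $i\ne j$, and is at most $1+\eta^2/K$ for $i=j$. The density of $Q$ with respect to $p_0^{\otimes n}$ is $L=\frac1r\sum_j\prod_{t=1}^n\ell_j(X_t)$, and by independence
\begin{equation}\label{eq:variance}
\E_0(L-1)^2=\frac1{r^2}\sum_{i,j}\big(\E_0[\ell_i\ell_j]\big)^n-1\le\frac{e^{n\eta^2/K}}r .
\end{equation}

\paragraph{The sample size.}
Let $\widehat H$ be $(\eps,\delta)$-accurate. Any internal randomness can be appended to the sample without changing $L$. By the entropy gap, the event $A=\{\widehat H<H_d(p_0)-\eps\}$ has $\Pr_0(A)\le\delta$ and $Q(A)\ge1-\delta$. Cauchy--Schwarz and~\eqref{eq:variance} give
\[
\frac34\le1-2\delta\le\E_0\big[(L-1)\one_A\big]\le\sqrt{\frac{\delta\,e^{n\eta^2/K}}r}\,,
\]
so $e^{n\eta^2/K}\ge r/(2\delta)$. Now $r\ge\frac12\min\{e^{d\eps},K\}$ because $\lambda\ge e^\eps$, and $1/(4\delta)\ge\delta^{-1/3}$ because $\delta\le1/8$. Thus
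\[
\frac{n\eta^2}K\ge\min\{d\eps,\log K\}+\frac13\log\frac1\delta .
\]
Since $\eta^2\le400\eps^2$, we obtain $n\ge R/1200$.\qed

\subsection{The Minimax Rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $K\ge\sqrt k\ge4$, so the lower bound is Theorem~\ref{thm:lower}.

For the upper bound we cap the order as in~\cite{Sko26}. For every integer $q\ge2$, the inequalities $p_{\max}^q\le P_q\le p_{\max}^{q-1}$ give
\[
H_\infty\le H_q\le H_\infty+\frac{\log k}{q-1}.
\]
If $d'<d$, both $H_d$ and $H_{d'}$ therefore lie in $[H_\infty,H_\infty+\eps/2]$. So $|H_{d'}-H_d|\le\eps/2$ whether or not the cap binds.

It remains to apply Theorem~\ref{thm:estimator} with order $d'$ and accuracy $\eps/2$. We have $\|p\|_{d'}^{-1}\le k^{1-1/d'}\le K$. Also $d'\le d$ and $d'\eps\le2\eps+2\log k\le5\log K$. The required sample size is thus at most
\[
\frac K{\eps^2}\Big(64\,d'\eps+2048\log\frac1\delta\Big)\le2048R .\qedhere
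\]
\end{proof}

\section{Discussion}

The upper bound uses only two properties of the collision count, both in Lemma~\ref{lem:plant}: planting tilts its law by the count itself, and planting moves its root by a bounded amount. The normalizing constant of the tilt is $\E\widehat C_d$. For this reason the recursion is centered at $m$ from the start, and $\E F$ never has to be estimated. The coupling only creates a collision, so we also never need to bound the relative drop of a small count, which is what the smoothing in~\cite{Sko26} is for.

The lower bound needs only that the spike is hard to detect. Sk\'orski also determines the complexity of his testing problem from both sides~\cite[Theorem~5]{Sko26}. That separate result is not needed here, and we have not reproved it.

The recursion holds for any nonnegative statistic whose $d$-th root can be coupled to increase by at most a constant under size biasing, with that constant in place of $4$. It would be interesting to know which other pattern counts have this property.

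\section*{AI use disclosure}
This paper, including its proofs, was written by an AI system (Claude, Anthropic).

\end{document}
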